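\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\B}{\mathbf B}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\mult}{\operatorname{mult}}

\title[A Reider theorem for Hyperk\"ahler manifolds]{Twisted cotangent bundles and a Reider theorem for Hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an ample divisor on a Hyperk\"ahler manifold $X$ with $b_2\geq 5$. Up to a factor depending only on the dimension, we determine the least multiples of $H$ which make the cotangent bundle nef, respectively pseudoeffective. The main step is to show that the Seshadri constant of $H$ is governed by the Beauville--Bogomolov square $q(H)$ and the least degree of a rational curve. If both numbers are large, then $H$ itself is very ample and satisfies property $N_p$ and Bott vanishing.
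\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

Let $X$ be a projective Hyperk\"ahler manifold with Beauville--Bogomolov form $q$, and let $\zeta$ be the tautological class of $\pi:\PP(\Omega_X)\to X$. The bundle $\Omega_X$ is stable of slope zero, yet $\zeta$ is not pseudoeffective \cite[Thm.1.6]{HP19}. An ample divisor $H$ therefore has two positive thresholds
$$
\gamma_e(H)=\inf\{t \mid \zeta+t\pi^*H \text{ is pseudoeffective}\},\quad
\gamma_n(H)=\inf\{t \mid \zeta+t\pi^*H \text{ is nef}\}.
$$
Gounelas and Ottem studied them for K3 surfaces \cite{GO18}. In arbitrary dimension, Anella and H\"oring proved the following.

\begin{theorem}\label{thmAH}\cite[Thm.1.3]{AH19}
For each deformation type there is a constant $C_0$ such that $\zeta+\pi^*\omega$ is pseudoeffective for every nef and big class $\omega$ with $q(\omega)\geq C_0$. On a very general deformation, this inequality is equivalent to the nefness of $\zeta+\pi^*\omega$.
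\end{theorem}

For $b_2\geq5$ there are now known to be finitely many deformation types in each dimension \cite{EFGMS25,EM26}, so $C_0$ is bounded in terms of the dimension. However, a very general deformation is not projective. On a projective manifold the theorem gives no lower bound for $\gamma_e$ and no upper bound for $\gamma_n$. In fact $q(H)$ does not even determine their order of magnitude. A line forces $\gamma_n(H)\geq2$, and an elliptic pencil of bounded degree on a K3 surface forces $\gamma_e(H)=O(1/q(H))$.

We show that rational curves and isotropic classes account for all such behaviour. For a K\"ahler class $\omega$ set
$$
m(\omega)=\min\Big\{\sqrt{q(\omega)},\ \inf_R\, \omega\cdot R\Big\},\qquad
\varphi(\omega)=\min\Big\{\sqrt{q(\omega)},\ \inf_f\, |q(\omega,f)|\Big\},
$$
where $R$ runs over the rational curves in $X$, and $f$ over the non-zero classes in $\NS(X)$ with $q(f)=0$.

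\begin{theorem}\label{thmmain}
For every $n$ there are constants $c,C>0$ with the following property. If $X$ is a Hyperk\"ahler manifold of dimension $2n$ with $b_2\geq5$ and $H$ is an ample divisor on $X$, then
$$
\frac{c}{m(H)}\leq\gamma_n(H)\leq\frac{C}{m(H)},
\qquad
c\,\frac{\varphi(H)}{q(H)}\leq\gamma_e(H)\leq C\,\frac{\varphi(H)}{q(H)}.
$$
\end{theorem}

There is no generality assumption on $X$ or $H$. The lower bound for $\gamma_e$ is a uniform version of the theorem of H\"oring and Peternell. It gives
$$
H^0(X,S^k\Omega_X\otimes\sO_X(H))=0\qquad\text{for } k>\frac{q(H)}{c\,\varphi(H)}.
$$
The upper bound for $\gamma_n$ says that, up to a constant, nefness can be tested on rational curves. It comes from a result on the polarisation itself. Write $\varepsilon(H)=\inf_{x\in X}\varepsilon(H,x)$ for the Seshadri constant.

\begin{theorem}\label{thmseshadri}
For every $n$ there are constants $c,C>0$ such that the following holds for every (not necessarily projective) Hyperk\"ahler manifold $X$ of dimension $2n$ with $b_2\geq5$.
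\begin{itemize}
\item If $\omega$ is a K\"ahler class and $Z\subset X$ is a subvariety of dimension $k$, then
$$\omega^k\cdot Z\geq (c\, m(\omega))^k.$$
\item If $H$ is an ample divisor, then $c\,m(H)\leq\varepsilon(H)\leq C\,m(H)$.
\end{itemize}
\end{theorem}

So if $q(\omega)$ is large, a subvariety of small volume forces the existence of a rational curve of small degree. This yields a theorem of Reider type.

\begin{corollary}\label{correider}
For every $n$ there is a constant $C$ with the following property. Let $H$ be an ample divisor on a Hyperk\"ahler manifold $X$ of dimension $2n$ with $b_2\geq5$, and let $p\geq0$. Suppose that
$$
q(H)\geq C^2(p+1)^2\quad\text{and}\quad H\cdot R\geq C(p+1)\ \text{ for every rational curve } R\subset X.
$$
Then $H$ is very ample, separates $p$-jets and satisfies property $N_p$. Moreover $H^i(X,\Omega^j_X\otimes\sO_X(H))=0$ for all $i>0$ and $j\geq0$.
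\end{corollary}

For K3 surfaces there are sharp criteria for very ampleness \cite{SD74,Rei88}, and Bott vanishing was studied by Totaro \cite{Tot18}. In higher dimension, the earlier results that we know concern general members of the standard families \cite{Deb22,Pil26} or multiples of a given divisor \cite{MR19}. The numerical criteria of Demailly \cite{Dem93} and Angehrn--Siu \cite{AS95} require lower bounds for the volumes of all subvarieties. Theorem \ref{thmseshadri} supplies such bounds.

The volume bound is arithmetic. We first replace $\omega$ by a smaller class which stays away from the walls and cusps of the K\"ahler cone. For such a class, the volume of $Z$ controls the norm of the integral Hodge tensor $\alpha\mapsto\int_Z\alpha^k$ on $H^2(X)$. An integral tensor of very small norm is unstable for the orthogonal group. Kempf's optimal flag then produces a short isotropic class in $\NS(X)$, which is impossible away from the cusps. The passage from volumes to Seshadri constants and to $\PP(\Omega_X)$ is made by differentiating sections.

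\subsection{Hyperk\"ahler manifolds of Picard number one}

Suppose that $\NS(X)=\Z H$ with $H$ ample. Every curve class is a multiple of $q(H,\cdot)$ with bounded denominator, so $m(H)\geq c\sqrt{q(H)}$. Hence, in each dimension, the conclusions of Corollary \ref{correider} for a given $p$ hold for \emph{all} members of all but finitely many of these families. In the setting of \cite[Thm.1.5]{AH19} we also obtain the exact asymptotics.

\begin{theorem}\label{thmrankone}
Fix a deformation type of dimension $2n$ with $b_2\geq5$ whose very general member has no proper subvarieties of positive dimension. Let $C_0$ be the constant of Theorem \ref{thmAH}. Let $(X_i,H_i)$ be any sequence of polarised manifolds of this type with $\NS(X_i)=\Z H_i$ and $q(H_i)\to\infty$. Then
$$
\lim_{i\to\infty} q(H_i)\gamma_e(H_i)^2=\lim_{i\to\infty} q(H_i)\gamma_n(H_i)^2=C_0,
\qquad
\lim_{i\to\infty}\frac{\varepsilon(H_i)^{2n}}{H_i^{2n}}=1.
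$$
\end{theorem}

The hypothesis holds for type $K3^{[n]}$ by \cite{Ver98}. For example the bound $C_0=3+\sqrt{21/5}$ of \cite{AH19} for type $K3^{[2]}$ is asymptotically optimal on projective manifolds.

Our constants $c,C$ are not explicit, and we do not compute the thresholds of an individual manifold. That problem is difficult already for K3 surfaces of degree two \cite{AH22}. The assumption $b_2\geq5$ holds for all known Hyperk\"ahler manifolds.

\section{Notation and basic facts}\label{sectionnotation}

We work over $\C$ and follow \cite{Laz04} for positivity, in particular for twisted bundles $V\langle D\rangle$. Projective bundles parametrise quotients. Subvarieties are irreducible, and we often omit pull-backs of divisor classes.

Outside Section \ref{sectiontrivial}, $X$ is a Hyperk\"ahler (that is, irreducible holomorphic symplectic) manifold of dimension $N=2n$ with $b_2\geq5$. We write $\Lambda=H^2(X,\Z)$. The form $q$ is integral of signature $(3,b_2-3)$, and has signature $(1,b_2-3)$ on $H^{1,1}(X,\R)$. The positive cone is the component of $\{q>0\}\subset H^{1,1}(X,\R)$ containing the K\"ahler classes. Its closure consists of pseudoeffective classes \cite{Huy99}. We have the Fujiki relations
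\begin{equation}\label{fujiki}
\alpha^{2n}=c_X\,q(\alpha)^n,\qquad c_2(X)\cdot\alpha^{2n-2}=c'_X\,q(\alpha)^{n-1},
\end{equation}
where $c_X,c'_X>0$ depend only on the deformation type. Analogous formulas hold for all polynomials in the Chern classes \cite{Fuj87,Huy99}.

\begin{theorem}\label{thmAV}\cite{AV15,AV20}
There is a deformation invariant set of primitive classes $\delta\in\Lambda$, called MBM classes, with the following properties. The K\"ahler cone is a connected component of the complement, in the positive cone, of the hyperplanes $\delta^\perp$ with $\delta\in\NS(X)$ an MBM class. Moreover $-D\leq q(\delta)<0$, where $D\geq1$ depends only on the deformation type.
\end{theorem}

\begin{theorem}\label{thmSYZ}\cite[Thm.1.2, Cor.1.3]{EM26}
A multiple of any non-trivial nef isotropic line bundle on $X$ defines a Lagrangian fibration. In each dimension there are finitely many deformation types with $b_2\geq5$.
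\end{theorem}

The first statement was proved independently in \cite{OAI26}, and the second relies on \cite{EFGMS25}. By the second statement it is enough to work with one deformation type. The letters $c,C$ denote positive constants depending only on this type, and they may change from line to line. For the known types the first statement had been established earlier, so for them our results do not depend on these preprints.

Let $\Delta(X)\subset\NS(X)$ be the set of classes which are MBM or primitive isotropic. For a K\"ahler class $\omega$ put
$$
w(\omega)=\min\Big\{\sqrt{q(\omega)},\ \inf_{\delta\in\Delta(X)}|q(\omega,\delta)|\Big\}.
$$

\begin{lemma}\label{lemmacurves}
Let $\omega$ be a K\"ahler class, and let $\delta\in\Delta(X)$ satisfy $q(\omega,\delta)>0$. Then $X$ contains a rational curve $R$ with $\omega\cdot R\leq Cq(\omega,\delta)$. If $\delta$ is isotropic, then $h^0(X,k\delta)\geq2$ for some $0<k\leq C$. In particular $m(\omega)\leq Cw(\omega)$.
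\end{lemma}

\begin{proof}
{\em Step 1. If $\NS(X)=\Z\delta$, the assertions hold without the bounds.}
If $\delta$ is MBM, the K\"ahler cone is smaller than the positive cone, so $X$ contains a rational curve \cite{Bou01}.

If $\delta$ is isotropic, it is nef by Theorem \ref{thmAV}, and a multiple defines a Lagrangian fibration $\psi:X\to B$. Suppose that $X$ has no rational curve. Let $\Gamma\subset B$ be a general complete intersection curve. Then $V=\psi^{-1}(\Gamma)$ is smooth. By \cite[Thm.1.3]{HO09}, a general singular fibre of $\psi$ is either covered by rational curves or has smooth reduction. So all fibres of $V\to\Gamma$ have smooth reduction. After a finite base change and normalisation we get a smooth K\"ahler family $V'\to\Gamma'$, whose fibres are tori.

The bundle $T_{V'/\Gamma'}$ is pulled back from $\Gamma'$. It is a Lagrangian subbundle of the pull-back of $T_X$, so the quotient is its dual. Hence $c_2(X)$ vanishes on $V'$, and $c_2(X)\cdot\delta^{n-1}\cdot\omega^{n-1}=0$. But by \eqref{fujiki} this number is a positive multiple of $q(\delta,\omega)^{n-1}$, a contradiction.

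In both cases the class of the rational curve is $a\,q(\delta,\cdot)$ for some $a\in\Q_{>0}$.

{\em Step 2. Deformation.}
Fix a component of the moduli space of marked manifolds. The monodromy group has finite index in $O(\Lambda)$ \cite{Ver13} and $q(\delta)$ is bounded, so we may take $\delta$ in a finite subset of $\Lambda$. Let $\mathfrak M_\delta$ be the smooth hypersurface where $\delta$ is of type $(1,1)$ and positive on K\"ahler classes.

By the Torelli theorem, the marked manifolds with a given period correspond to the chambers of the positive cone \cite[Thm.5.16]{Mar11}. So the period map sends $\mathfrak M_\delta$ onto a union of components of the section of the period domain by $\delta^\perp$. It is a local isomorphism, and it is injective over very general points. Hence $\mathfrak M_\delta$ has finitely many connected components.

Fix one of them. For given $a$, the manifolds carrying an effective cycle of rational curves of class $a\,q(\delta,\cdot)$ form a closed analytic subset, by properness of the relative cycle space \cite{Fuj78}. For given $k$, so do the manifolds with $h^0(k\delta)\geq2$. By Step 1 and Baire's theorem, one value of $a$ works on the whole component, and so does one value of $k$ if $\delta$ is isotropic. Take for $R$ any component of the cycle.
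\end{proof}

\section{Manifolds with trivial canonical class}\label{sectiontrivial}

In this section we compare Seshadri constants, twisted cotangent bundles and volumes of subvarieties. We combine the gap argument of Ein, K\"uchle and Lazarsfeld \cite{EKL95} with Demailly's idea of differentiating by means of a nef twist of the tangent bundle \cite{Dem93}.

\subsection{Base loci}

Let $Y$ be a projective manifold of dimension $d$. We record three standard tools.

\begin{lemma}\label{lemmabezout}
Let $A$ be a nef $\Q$-divisor and let $|V|\subset|mA|$ be a non-empty linear system. On a resolution of its base ideal write $A=M+F$, where $mM$ is the free part. Let $Z$ be a union of irreducible components of the base locus, all of codimension $p$. If every member of $|V|$ has multiplicity at least $mb$ along $Z$, then
$$
b^p\,A^{d-p}\cdot Z\leq A^d-M^d\leq A^d.
$$
\end{lemma}

\begin{proof}
Since $A$ and $M$ are nef,
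$$
A^d-M^d=\sum_{i=0}^{d-1}F\cdot M^i\cdot A^{d-1-i}\geq F\cdot M^{p-1}\cdot A^{d-p}.
$$
Every component of $F$ contributes non-negatively to the last term. Those which dominate a component $Z'$ of $Z$ contribute $m^{-p}e\,A^{d-p}\cdot Z'$, where $e\geq(mb)^p$ is the Samuel multiplicity of the base ideal along $Z'$.
\end{proof}

\begin{lemma}\label{lemmadiff}
Let $U$ be an ample $\Q$-divisor such that $T_Y\langle U\rangle$ is ample, and let $k$ be sufficiently large and divisible. Then for every line bundle $L$, the sheaf of differential operators $L\to L\otimes\sO_Y(kU)$ of order at most $k$ is globally generated. In particular, if $s\in H^0(Y,L)$ and $\partial s$ vanishes at $y$ for all global such operators $\partial$, then $\mult_y s>k$.
\end{lemma}

\begin{proof}
The sheaf is filtered with quotients $S^jT_Y\otimes\sO_Y(kU)$, $0\leq j\leq k$. Let $G$ be very ample and let $\xi$ be the tautological class of $\PP(T_Y)$, so that $K_{\PP(T_Y)}=-d\xi$. The class $\xi+(1-\theta)U$ is ample for some $\theta>0$. So for large $k$, the class $(j+d)\xi+kU-iG$ is ample for all $j\leq k$ and $i\leq d$. By Kodaira vanishing all the quotients are $0$-regular with respect to $G$. Hence the sheaf is $0$-regular.
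\end{proof}

\begin{remark}\label{remarkgap}
Let $\B_0\subset\dots\subset\B_d\subsetneq Y$ be closed subsets and let $W\subset\B_0$ be a subvariety. Then some subvariety containing $W$ is an irreducible component of two consecutive sets $\B_j,\B_{j+1}$. Indeed, an increasing chain of components $W\subset Z_0\subset\dots\subset Z_d$ cannot be strict.
\end{remark}

\subsection{Seshadri constants}

In this subsection $X$ is any projective manifold of dimension $N\geq2$ with $K_X\equiv0$, and $L$ is an ample $\Q$-divisor. We write $\varepsilon=\varepsilon(L)>0$. The next proof uses the degree of a bundle of jets, in the spirit of slope stability \cite{RT07}.

\begin{proposition}\label{propdiagonal}
Set $a=2(N+1)/\varepsilon$. Then $\Omega_X\langle aL\rangle$ and $T_X\langle aL\rangle$ are nef. On the blow-up of $X\times X$ along the diagonal, with exceptional divisor $E$, the class $a(L_1+L_2)-E$ is nef, where $L_1,L_2$ are the two pull-backs of $L$.
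\end{proposition}

\begin{proof}
Let $g:\Gamma\to X$ be a map from a smooth projective curve, and let
$$0\to S\to g^*\Omega_X\to Q\to0$$
be an exact sequence of non-zero vector bundles. Note that $\deg S=-\deg Q$. Let $I$ be the ideal of the graph of $g$ in $\Gamma\times X$, so $I/I^2=g^*\Omega_X$. Define $I^2\subset J\subset I$ by $J/I^2=S$, and put $\mathfrak a_k=\sum_{i+2j\geq k}I^iJ^j$.

The vector bundle $\sO/\mathfrak a_k$ on $\Gamma$ is filtered with quotients $\operatorname{Sym}^iQ\otimes\operatorname{Sym}^jS$, where $i+2j<k$. On the simplex $\{x\in\R_{\geq0}^N\mid\sum w_lx_l\leq k\}$ the mean value of $x_l$ is $k/((N+1)w_l)$. So the slope of $\sO/\mathfrak a_k$ is
$$
\frac{k}{N+1}\Big(\deg Q+\frac12\deg S\Big)+o(k)=\frac{k\deg Q}{2(N+1)}+o(k).
$$
Take $k=ms$, with $0<s<\varepsilon$ rational and $m$ large and divisible. Since $I^k\subset\mathfrak a_k$, the sections of $mL$ generically generate $\sO(mL)\otimes\sO/\mathfrak a_k$. This bundle thus has non-negative degree. In the limit we get $\deg Q\geq-a\deg g^*L$. Taking $Q$, respectively $S$, of rank one proves the first statement.

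The restriction of $a(L_1+L_2)-E$ to $E=\PP(\Omega_X)$ is therefore nef. Consider a curve not contained in $E$, given by two maps $g_1\neq g_2:\Gamma\to X$ whose graphs have ideals $I_1,I_2$. We have an exact sequence of sheaves on $\Gamma$
$$
0\to\sO/(I_1^k\cap I_2^k)\to\sO/I_1^k\oplus\sO/I_2^k\to\sO/(I_1^k+I_2^k)\to0.
$$
Each $\sO/I_i^k$ has rank $\binom{k+N-1}{N}$ and degree zero. The ideal $I_1+I_2$ is a local complete intersection of colength $E\cdot\Gamma$, and its $k$-th power contains $I_1^k+I_2^k$. So the last term has length at least $\binom{k+N}{N+1}E\cdot\Gamma$.

The Seshadri constant of $L$ at a pair of points is at least $\varepsilon/2$. Hence for $k=ms$ with $s<\varepsilon/2$, the first term twisted by $mL$ is generically generated. Taking degrees gives $s\,E\cdot\Gamma\leq(N+1)(L_1+L_2)\cdot\Gamma$, as required.
\end{proof}

\begin{proposition}\label{propseshadri}
There is a subvariety $Z\subset X$ of dimension $k>0$ such that $L^k\cdot Z\leq(C_N\varepsilon)^k$, where $C_N$ depends only on $N$.
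\end{proposition}

\begin{proof}
Choose a point $x$ with $\varepsilon(L,x)<2\varepsilon$, and rational numbers $t_0,b$ with
$$
2\varepsilon\leq t_0\leq3\varepsilon,\qquad \frac{\varepsilon}{4(N+1)}\leq b<\frac{\varepsilon}{2(N+1)}.
$$
Set $t_j=3^jt_0$. If $L^N\leq t_N^N$ we take $Z=X$. Otherwise let $\B_j\subsetneq X$ be the stable base locus of the systems $V^j_m=H^0(X,\sO_X(mL)\otimes\mathfrak m_x^{mt_j})$, for $0\leq j\leq N$. These sets increase with $j$. The set $\B_0$ contains a curve, because $t_0>\varepsilon(L,x)$. By Remark \ref{remarkgap}, two sets $\B_j,\B_{j+1}$ have a common component $Z$ of codimension $p<N$.

By Proposition \ref{propdiagonal} we may apply Lemma \ref{lemmadiff} with $U=L/b$ and order $mb$. If $s\in V^{j+1}_m$, then $\partial s$ is a section of $2mL$ with multiplicity at least $m(t_{j+1}-b)\geq2mt_j$ at $x$. So $\partial s$ vanishes on $\B_j$, and $s$ has multiplicity at least $mb$ along $Z$.

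Now apply Lemma \ref{lemmabezout} to $V_m^{j+1}$. By Fujita approximation \cite[Sect.11.4]{Laz04}, for large divisible $m$ the number $M^N$ approaches the volume of these systems, which is at least $L^N-t_{j+1}^N$. Thus $b^pL^{N-p}\cdot Z\leq t_N^N$.
\end{proof}

\section{Subvarieties of small volume}\label{sectionvolume}

We return to Hyperk\"ahler manifolds. Let $\sigma$ be the symplectic form and let $\eta$ be a K\"ahler class. We obtain a Euclidean norm $|\cdot|_\eta$ on $\Lambda_\R$ by changing the sign of $q$ on the orthogonal complement of $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma,\eta\rangle$. It satisfies $|q(\alpha,\beta)|\leq|\alpha|_\eta|\beta|_\eta$, and
\begin{equation}\label{norm}
|\alpha|_\eta^2=2\,\frac{q(\alpha,\eta)^2}{q(\eta)}-q(\alpha)\qquad\text{for }\alpha\in H^{1,1}(X,\R).
\end{equation}
We use the same notation for the induced norms on tensors.

\subsection{Thick classes}

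\begin{definition}
Let $0<\tau\leq1$. A K\"ahler class $\eta$ is \emph{$\tau$-thick} if $\frac12\leq q(\eta)\leq2$ and $|q(\eta,\delta)|\geq\tau$ for all $\delta\in\Delta(X)$.
\end{definition}

Put $r(\tau)=\min\{\frac1{10},\frac12(4+D/\tau^2)^{-1/2}\}$. Let $\eta$ be any K\"ahler class with $\frac12\leq q(\eta)\leq2$, and let $\delta\in\Delta(X)$. By \eqref{norm} we have $|\delta|_\eta^2\leq4q(\eta,\delta)^2+D$. Hence
\begin{equation}\label{perturb}
|q(\eta,\delta)|\geq\tau,\quad |\alpha|_\eta\leq r(\tau)\quad\Longrightarrow\quad|q(\alpha,\delta)|\leq\tfrac12|q(\eta,\delta)|.
\end{equation}

\begin{lemma}\label{lemmathick}
Let $\eta$ be $\tau$-thick. Then $\eta+\alpha$ is K\"ahler for every real $(1,1)$-class $\alpha$ with $|\alpha|_\eta\leq r(\tau)$. Moreover $|\beta|_\eta\geq\tau$ for every non-zero $\beta\in\NS(X)$.
\end{lemma}

\begin{proof}
The class $\eta+\alpha$ lies in the positive cone, so the first statement follows from \eqref{perturb} and Theorem \ref{thmAV}. If $q(\beta)\neq0$, then $|\beta|^2_\eta\geq|q(\beta)|\geq1$. If $q(\beta)=0$, use \eqref{norm}.
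\end{proof}

\begin{proposition}\label{propreduction}
There is a constant $\tau>0$ such that for every K\"ahler class $\omega$ there is a $\tau$-thick class $\eta$ for which
$$
\omega-c\,w(\omega)\,\eta\qquad\text{and}\qquad C\,\frac{q(\omega)}{\varphi(\omega)}\,\eta-\omega
$$
are K\"ahler. If $\omega\in\NS(X)_\R$, we can take $\eta\in\NS(X)_\Q$.
\end{proposition}

\begin{proof}
Set $\theta=1/(2\sqrt D)$.

{\em Step 1. Moving out of a cusp.}
Suppose that some primitive isotropic $f\in\NS(X)$ satisfies $0<s:=q(\omega,f)<\theta\sqrt{q(\omega)}$. Put $\omega_t=\omega-tf$, so $q(\omega_t)=q(\omega)-2ts$. Define $t_0>0$ by $q(\omega_{t_0})=s^2/\theta^2$.

Let $t\leq t_0$, and let $\delta\in\Delta(X)$ satisfy $q(\delta,f)\neq0$. Write $\delta=x\omega_t+yf+\delta'$ with $\delta'$ orthogonal to $\omega_t$ and $f$. Then $|x|\geq1/s$ and $q(\delta')\leq0$. So
$$
2x\,q(\omega_t,\delta)-x^2q(\omega_t)\geq q(\delta)\geq-D,\qquad x^2q(\omega_t)\geq4D.
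$$
It follows that $|q(\omega_t,\delta)|\geq\frac14|x|\,q(\omega_t)\geq s$. If instead $q(\delta,f)=0$, then $q(\omega_t,\delta)$ does not depend on $t$.

Thus $\omega_t$ meets no wall, and it is K\"ahler for all $t\leq t_0$. Letting $t\to-\infty$ we see that $f$ is nef. An isotropic $(1,1)$-class orthogonal to $f$ is proportional to $f$. So the class $\omega'=\omega_{t_0}$ satisfies $w(\omega')\geq w(\omega)$, and
\begin{equation}\label{outside}
|q(\omega',f')|\geq\theta\sqrt{q(\omega')}\qquad\text{for all isotropic } 0\neq f'\in\NS(X).
\end{equation}
If there is no class $f$ as above, we put $\omega'=\omega$ and omit the term $t_0f$ below.

{\em Step 2. Moving away from the walls.}
Put $\kappa=\omega'/\sqrt{q(\omega')}$. By \eqref{outside} every non-zero vector of $\NS(X)$ has $\kappa$-norm at least $\theta$. For $0<e\leq\theta$ let
$$
S=\{\delta\in\Delta(X)\mid 0<q(\kappa,\delta)<e\}.
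$$
Its elements satisfy $|\delta|_\kappa^2\leq D+2$. So $S$ has bounded cardinality, and the integral matrix $(q(\delta,\delta'))_{\delta,\delta'\in S}$ belongs to a finite set depending only on the deformation type.

Choose a basis of the span of $S$ among the elements of $S$. Its Gram matrix for $|\cdot|_\kappa$ has bounded entries, and its determinant is at least $c$ by Minkowski's theorem. So its eigenvalues are at least $c$. By \eqref{norm} its entries differ from those of the Gram matrix for $-q$ by at most $2e^2$. We fix the constant $e$ so small that $q$ is negative definite on the span of $S$.

The $q$-orthogonal projection of $\kappa$ to this span pairs positively with $S$. Hence the system $\sum_{\delta\in S} a_\delta\, q(\delta,\delta')\geq1$, $\delta'\in S$, has a solution. As its matrix lies in a finite set, it has a solution with $|a_\delta|\leq C$. Put $\rho=\sum a_\delta\delta$ and $\eta=\kappa+e'\rho$, where the constant $e'>0$ is chosen so that $|e'\rho|_\kappa\leq r(e)$. Then $\frac34<q(\eta)<\frac54$. For $\delta\in\Delta(X)$ we get, using \eqref{perturb},
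\begin{align*}
e'\leq q(\eta,\delta)&\leq C&&\text{if }\delta\in S,\\
\tfrac12q(\kappa,\delta)\leq q(\eta,\delta)&\leq\tfrac32q(\kappa,\delta)&&\text{if }q(\kappa,\delta)\geq e.
\end{align*}
So $\eta$ is K\"ahler and $\min\{e',e/2\}$-thick.

{\em Step 3. Comparison.}
For $\delta\in\Delta(X)$ with $q(\kappa,\delta)>0$ we have
$$
q(\omega',\delta)\geq w(\omega)\max\{1,q(\kappa,\delta)\},\qquad q(\eta,\delta)\leq C\max\{1,q(\kappa,\delta)\}.
$$
Moreover $w(\omega)\leq\sqrt{q(\omega')}$, so for small $c$ the class $\omega'-cw(\omega)\eta$ lies in the positive cone. It is therefore K\"ahler, and it remains so when we add the nef class $t_0f$.

By \eqref{norm} the norms $|\kappa|_\eta$ and $|f|_\eta$ are bounded; here we use $q(\kappa,f)=\theta$. So $C\eta-\kappa$ and $C\eta-f$ are K\"ahler by Lemma \ref{lemmathick}. Now $\omega=\sqrt{q(\omega')}\,\kappa+t_0f$, with $\sqrt{q(\omega')}\leq\sqrt{q(\omega)}$ and $t_0\leq q(\omega)/2s$. Both coefficients are at most $q(\omega)/\varphi(\omega)$, which gives the second statement.

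Finally, if $\omega\in\NS(X)_\R$ then $\eta\in\NS(X)_\R$. By \eqref{perturb} a small rational perturbation of $\eta$ has the same properties, with $\tau$ halved.
\end{proof}

From now on we fix this $\tau$, write $r=r(\tau)$, and say \emph{thick} for $\tau$-thick.

\subsection{The Hodge tensor of a subvariety}

A subvariety $Z\subset X$ of dimension $k>0$ defines a non-zero symmetric tensor
$$
\Phi_Z\in(\Lambda^*)^{\otimes k}\subset\Lambda_\Q^{\otimes k},\qquad\Phi_Z(\alpha_1,\dots,\alpha_k)=\int_Z\alpha_1\cdots\alpha_k.
$$
It is fixed by the \emph{Hodge circle}, the group of rotations of the plane $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$, acting trivially on $H^{1,1}(X,\R)$.

\begin{lemma}\label{lemmatensor}
If $\eta$ is thick, then $|\Phi_Z|_\eta\leq C\,\eta^k\cdot Z$.
\end{lemma}

\begin{proof}
Represent $\eta$ by its Ricci-flat form, and scale $\sigma$ so that $\eta,\operatorname{Re}\sigma,\operatorname{Im}\sigma$ is a Hyperk\"ahler triple. These three classes have the same square. For reasons of type it is enough to bound
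$$
\int_Z(\sigma\bar\sigma)^j\alpha_1\cdots\alpha_{k-2j},\qquad \alpha_i\in H^{1,1}(X,\R),\quad|\alpha_i|_\eta\leq r.
$$
By Lemma \ref{lemmathick}, the classes $\eta+\alpha_i$ and $2\eta-(\eta+\alpha_i)$ are K\"ahler. The product of $(\sigma\bar\sigma)^j$ with $k-2j$ K\"ahler forms is non-negative on $Z$. Writing $\alpha_i=(\eta+\alpha_i)-\eta$ and expanding, we bound the absolute value of the integral by $3^k\int_Z(\sigma\bar\sigma)^j\eta^{k-2j}$. The form $\sigma$ has a fixed pointwise norm, so this is at most $C\int_Z\eta^k$.
\end{proof}

We need two facts from invariant theory. Let $M$ be a non-degenerate lattice of rank at least three, and let $W$ be a finite direct sum of tensor powers of $M$. Each maximal positive subspace of $M_\R$ defines a Euclidean norm as above, and these norms are conjugate under $\SO(M_\R)$. Choose homogeneous integral generators $P_l$ of positive degree for the ring of $\SO(M)$-invariant polynomials on $W_\Q$. Then
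\begin{equation}\label{invariants}
|P_l(\Phi)|\leq C_{M,W}\,|\Phi|^{\deg P_l}
\end{equation}
for all these norms. Recall that $\Phi$ is \emph{unstable} if zero lies in the closure of its complex orbit, that is, if all $P_l(\Phi)$ vanish. By \eqref{invariants}, an integral vector which is not unstable has norm bounded below. The second fact is due to Kempf.

\begin{lemma}\label{lemmakempf}
Let $\Pi\subset M_\R$ be a positive plane, and let $\Phi\in W_\Q$ be fixed by the rotations of $\Pi$. Suppose that the complex orbit of $\Phi$ is not closed. Then $\SO(M)$ has a cocharacter $\chi$ defined over $\Q$ such that
\begin{itemize}
\item $\lim_{t\to0}\chi(t)\Phi$ exists and has a closed orbit;
\item the sum $I\subset M_\Q$ of the positive weight spaces of $\chi$ is non-zero, isotropic and orthogonal to $\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Thm.3.4, Cor.3.5, Thm.4.2]{Kem78} there is a non-trivial rational cocharacter with the first property, whose parabolic subgroup contains the stabiliser of $\Phi$. So the non-zero isotropic space $I_\R$ is stable under the rotations of $\Pi$. Hence it is the sum of $I_\R\cap\Pi=0$ and $I_\R\cap\Pi^\perp$.
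\end{proof}

\begin{proposition}\label{propvolume}
If $\eta$ is thick, then $\eta^k\cdot Z\geq c$ for every subvariety $Z$ of dimension $k>0$.
\end{proposition}

\begin{proof}
A fixed multiple $\Phi$ of $\Phi_Z$ lies in $\Lambda^{\otimes k}$. By Lemma \ref{lemmatensor} it suffices to show $|\Phi|_\eta\geq c$, so we may assume that $\Phi$ is unstable. Take $\chi$ and $I$ as in Lemma \ref{lemmakempf}. Then $I$ is an isotropic subspace of $\NS(X)_\Q$. By the signature of $q$ on $H^{1,1}(X,\R)$ we have $I=\Q f$, with $f\in\Delta(X)$.

Give the weights $1,0,-1$ to the steps of the filtration $\Z f\subset f^\perp\subset\Lambda$, and let $F^\bullet$ be the induced decreasing filtration of $\Lambda^{\otimes k}$. Since $\chi(t)\Phi\to0$, we have $\Phi\in F^1$. Let $u\geq1$ be maximal with $\Phi\in F^u$.

Put $M=f^\perp/\Z f$, and let $g$ generate $\Lambda/f^\perp$. Only finitely many lattices $M$ occur, since $O(\Lambda)$ has finitely many orbits of primitive isotropic vectors. Up to the order of the factors, $F^u/F^{u+1}$ is a direct sum of terms
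$$
f^{\otimes i}\otimes g^{\otimes j}\otimes M^{\otimes(k-i-j)},\qquad i-j=u.
$$
So the image of $\Phi$ is given by a non-zero integral vector $\Phi'$ in a direct sum of tensor powers of $M$. This vector is fixed by the Hodge circle.

The space $M_\R$ has signature $(2,b_2-4)$, and its subquotient norm is the one defined by the plane $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$. The orthogonal complement of this plane in $M_\R$ is negative definite. By Lemma \ref{lemmakempf} the vector $\Phi'$ is not unstable, so $|\Phi'|\geq c$. The quotient norm of $g$ is $|q(g,f)|/|f|_\eta\geq1/|f|_\eta$. Therefore
$$
|\Phi|_\eta\geq|f|_\eta^{\,u}\,|\Phi'|\geq\tau^kc.\qedhere
$$
\end{proof}

\subsection{Proof of the Reider theorem}

\begin{proof}[Proof of Theorem \ref{thmseshadri}]
Take $\eta$ as in Proposition \ref{propreduction}. By Proposition \ref{propvolume} and Lemma \ref{lemmacurves},
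$$
\omega^k\cdot Z\geq(c\,w(\omega))^k\,\eta^k\cdot Z\geq(c'\,m(\omega))^k
$$
for a constant $c'>0$. Proposition \ref{propseshadri} now gives $\varepsilon(H)\geq c\,m(H)$. Conversely $\varepsilon(H)\leq H\cdot R$ for every curve $R$, and $\varepsilon(H)^{2n}\leq H^{2n}=c_Xq(H)^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{correider}]
By Theorem \ref{thmseshadri} we may assume that $\varepsilon(H)>2N(N+1)^2(p+1)$. Since $K_X=0$, the divisor $H$ is very ample and separates $p$-jets \cite[Prop.5.1.19]{Laz04}. The number $a=2(N+1)/\varepsilon(H)$ satisfies $aN(N+1)(p+1)<1$.

For the syzygies we use the diagonal, as Hwang--To \cite{HT10} and Lazarsfeld--Pareschi--Popa \cite{LPP11} do for abelian varieties. Let $M_H$ be the kernel of the evaluation map of $H$. By \cite[Lemma 1.6]{EL93} it suffices to show that
$$
H^1(X,M_H^{\otimes s}\otimes\sO_X(lH))=0\qquad\text{for } 1\leq s\leq p+1,\ l\geq1.
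$$
View the blow-up of the diagonal in $X\times X$ as a smooth family over the first factor, and let $Y$ be its $s$-fold fibre product. It is birational over $X^{s+1}$, with exceptional divisors $E_1,\dots,E_s$ and $K_Y=(N-1)\sum E_j$. Let $H_0,\dots,H_s$ be the pull-backs of $H$. By the K\"unneth formula, our group is $H^1(Y,lH_0+\sum_{j\geq1}(H_j-E_j))$. This divisor equals $K_Y$ plus
$$
N\sum_{j\geq1}\big(a(H_0+H_j)-E_j\big)+(l-sNa)H_0+(1-Na)\sum_{j\geq1}H_j,
$$
which is nef and big by Proposition \ref{propdiagonal}. The Kawamata--Viehweg theorem gives the vanishing.

Finally let $1\leq j\leq N$. The $j$-fold fibre product of $\PP(\Omega_X)$ over $X$ has canonical class $-N\sum\zeta_l$. The class $(N+1)\sum\zeta_l+H$ is ample, because $(N+1)ja<1$. By Kodaira vanishing $\Omega_X^{\otimes j}\otimes\sO_X(H)$ has no higher cohomology. The same holds for its direct summand $\Omega^j_X\otimes\sO_X(H)$. The case $j=0$ is Kodaira vanishing on $X$.
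\end{proof}

\section{The pseudoeffective threshold}\label{sectionthreshold}

\subsection{Subvarieties of the projectivised cotangent bundle}

Let $X$ be projective and let $\eta\in\NS(X)_\Q$ be thick. By Propositions \ref{propvolume} and \ref{propseshadri} we have $\varepsilon(\eta)\geq c$. So by Proposition \ref{propdiagonal} there is an integer $\lambda\geq1$, depending only on the deformation type, such that $\Omega_X\langle\lambda\eta\rangle\simeq T_X\langle\lambda\eta\rangle$ is ample.

Put $P=\PP(\Omega_X)$ and $d=\dim P=2N-1$. For rational $t\geq0$ let $\alpha_t=\zeta+t\eta$, and let $\B_t$ be its stable base locus. These sets decrease as $t$ grows.

\begin{lemma}\label{lemmamult}
Let $0\leq t<t'$ and $b=(t'-t)/3\lambda$. For $m$ large and divisible, every member of $|m\alpha_t|$ has multiplicity at least $mb$ along $\B_{t'}$.
\end{lemma}

\begin{proof}
The bundle $T_P$ is an extension of $\pi^*T_X$ by a quotient of $\pi^*T_X\otimes\sO_P(\zeta)$. Since $\alpha_{3\lambda}=\lambda\eta+\alpha_{2\lambda}$ and $\zeta+\alpha_{3\lambda}=\lambda\eta+2\alpha_\lambda$, the twisted bundle $T_P\langle\alpha_{3\lambda}\rangle$ is ample. Apply Lemma \ref{lemmadiff} with $U=\alpha_{3\lambda}$ and order $mb$. The derivatives are sections of $m(1+b)\alpha_{t'/(1+b)}$, so they vanish on $\B_{t'}$.
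\end{proof}

Let $\Gamma\subset X$ be a general complete intersection curve of large degree, for any polarisation. By the Mehta--Ramanathan theorem $\Omega_X|_\Gamma$ is semistable of degree zero. So $\zeta$ is nef on $P_\Gamma=\pi^{-1}(\Gamma)$.

\begin{lemma}\label{lemmabeta}
Let $Z\subset P$ be a subvariety of codimension $p>0$ such that $\pi(Z)$ has codimension at most one. Then $\beta=\pi_*(\zeta^{N-p}\cdot Z)\in\NS(X)$ is non-zero, and
$$
\zeta^{N-p}\cdot\eta^{N-1}\cdot Z\geq c\,|\beta|_\eta\geq c_0
$$
for a constant $c_0>0$.
\end{lemma}

\begin{proof}
If $\pi(Z)$ is a divisor, $\beta$ is a positive multiple of its class. If $\pi(Z)=X$, then $\beta$ is the coefficient of $\zeta^{p-1}$ in the class of $Z$, because $c_1(X)=0$. This coefficient is non-zero for every proper subvariety dominating $X$, by \cite[Lemma 3.2]{AH19}.

By the nefness of $\zeta$ on $P_\Gamma$, we have $\beta\cdot A^{N-1}\geq0$ for every ample $A$. By \eqref{fujiki} this means $q(\beta,A)\geq0$. Lemma \ref{lemmathick} now gives $q(\beta,\eta)\geq q(\beta,\alpha)$ for all $\alpha\in\NS(X)_\R$ with $|\alpha|_\eta\leq r$. The class $\beta'=2\frac{q(\beta,\eta)}{q(\eta)}\eta-\beta$ lies in $\NS(X)_\R$, and $q(\beta,\beta')=|\beta|_\eta^2=|\beta'|_\eta^2$. Hence $q(\beta,\eta)\geq r|\beta|_\eta\geq r\tau$. We conclude since $\beta\cdot\eta^{N-1}=c_Xq(\eta)^{n-1}q(\beta,\eta)$.
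\end{proof}

For any class $\alpha$ on $X$, the Segre classes of $\Omega_X$ give
\begin{equation}\label{segre}
(\zeta+t\alpha)^{N+1}\cdot\alpha^{N-2}=\binom{N+1}{2}t^2\alpha^N-c_2(X)\cdot\alpha^{N-2}.
\end{equation}
The next proof is a quantitative form of the strategy of \cite{HP19}: we show that the base locus is small, and then contradict the positivity of $c_2$.

\begin{proposition}\label{propbochner}
There is a constant $t_0>0$ such that $\zeta+t_0\eta$ is not big for any thick class $\eta\in\NS(X)_\Q$.
\end{proposition}

\begin{proof}
By \eqref{fujiki} we can choose a rational constant $0<t_d\leq1$ such that $\alpha_{t_d}^{N+1}\cdot\eta^{N-2}<0$ for all thick $\eta$. Then we choose positive rational constants $t_{d-1},\dots,t_0$ in turn, such that for all thick $\eta$
\begin{equation}\label{choice}
t_j\leq\frac{t_{j+1}}2,\qquad Nt_j\,\eta^N<c_0\Big(\frac{t_{j+1}}{6\lambda}\Big)^N.
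\end{equation}

The set $\B_{t_d}$ has a component $W$ such that $\pi(W)$ has codimension at most one. Otherwise, over a general surface $S$ cut out by multiples of $\eta$, it would lie in finitely many fibres of $\pi$. Then $\alpha_{t_d}$ would be nef on $\pi^{-1}(S)$, contrary to the choice of $t_d$.

Suppose that $\alpha_{t_0}$ is big, so that $\B_{t_0}\neq P$. By Remark \ref{remarkgap}, two sets $\B_{t_j}\supset\B_{t_{j+1}}$ have a common component $Z\supset W$. Its codimension $p$ is at most $N$. By Lemma \ref{lemmamult} the members of $|m\alpha_{t_j}|$ have multiplicity at least $mb$ along $Z$, where $b=t_{j+1}/6\lambda\leq1$.

Restrict this system to $P_\Gamma$, where $\Gamma$ is a general curve cut out by large multiples of $\eta$. Then $Z\cap P_\Gamma$ is reduced and is a union of components of codimension $p$ of the base locus. The class $\alpha_{t_j}$ is nef on $P_\Gamma$. So Lemmas \ref{lemmabezout} and \ref{lemmabeta} give
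$$
Nt_j\,\eta^N=\alpha_{t_j}^N\cdot\eta^{N-1}\geq b^p\,\alpha_{t_j}^{N-p}\cdot\eta^{N-1}\cdot Z\geq b^p\,\zeta^{N-p}\cdot\eta^{N-1}\cdot Z\geq c_0b^N.
$$
This contradicts \eqref{choice}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thmmain}]
{\em The pseudoeffective threshold.}
By Proposition \ref{propreduction} there is a rational thick class $\eta$ such that $C\frac{q(H)}{\varphi(H)}\eta-H$ is ample. If $t\geq0$ and $\zeta+tH$ is pseudoeffective, then so is $\zeta+tC\frac{q(H)}{\varphi(H)}\eta$, and any larger twist by $\eta$ is big. Proposition \ref{propbochner} gives $t\geq c\,\varphi(H)/q(H)$.

For the upper bound, Theorem \ref{thmAH} gives $\gamma_e(H)\leq C\sqrt{q(H)}/q(H)$. Let $f\in\NS(X)$ be primitive and isotropic, with $s=q(H,f)>0$. By Lemma \ref{lemmacurves} there are independent sections $u,v$ of $kf$ for some $k\leq C$. The twisted form $u\,dv-v\,du$ shows that $\zeta+2kf$ is effective. The class $H-\frac{q(H)}{2s}f$ lies in the closure of the positive cone, so it is pseudoeffective. Hence
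$$
\zeta+\frac{4ks}{q(H)}H=(\zeta+2kf)+\frac{4ks}{q(H)}\Big(H-\frac{q(H)}{2s}f\Big)
$$
is pseudoeffective. This proves $\gamma_e(H)\leq C\varphi(H)/q(H)$.

{\em The nef threshold.}
Proposition \ref{propdiagonal} and Theorem \ref{thmseshadri} give
$$\gamma_n(H)\leq2(N+1)/\varepsilon(H)\leq C/m(H).$$
On the normalisation of a rational curve $R$, the bundle $\Omega_X$ has a quotient line bundle of degree at most $-2$. So $\gamma_n(H)\geq2/(H\cdot R)$. Finally \eqref{segre} and \eqref{fujiki} give $\gamma_n(H)\geq c/\sqrt{q(H)}$.
\end{proof}

\section{Picard number one}\label{sectionrankone}

Let $(X_i,H_i)$ be as in Theorem \ref{thmrankone}. Choose positive rational multiples $\eta_i$ of $H_i$ with $\frac12\leq q(\eta_i)\leq2$. They are thick, because $\Delta(X_i)$ is empty.

\begin{lemma}\label{lemmalarge}
Let $Y_i\subsetneq X_i$ be subvarieties of dimension $k>0$. Then $\eta_i^k\cdot Y_i\to\infty$.
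\end{lemma}

\begin{proof}
{\em Step 1. The tensor $\Phi_i=\Phi_{Y_i}$ is not $\SO(\Lambda_\C)$-invariant.}
This is Verbitsky's argument \cite{Ver95}. If $\Phi_i$ is invariant, then $\int_{Y_i}\alpha^k$ depends only on $q(\alpha)$. So for a Hyperk\"ahler metric on $X_i$, the current $[Y_i]$ attains equality in Wirtinger's inequality for every complex structure on the twistor line. By \cite{Kin71} it is an effective analytic cycle for each of them. Its tensor is unchanged, so we can repeat the argument. A finite chain of twistor lines joins $X_i$ to a very general deformation \cite{Huy12}, and this contradicts our hypothesis.

{\em Step 2. Reduction to a single tensor.}
Suppose that the degrees are bounded along a subsequence, and identify all the lattices $H^2(X_i,\Z)$ with $\Lambda$. By Lemma \ref{lemmatensor} and \eqref{invariants}, the invariants of the $\Phi_i$ take finitely many values. Their orbits are closed by Lemma \ref{lemmakempf}, since $\NS(X_i)$ has no non-zero isotropic vector. So they lie in finitely many closed orbits. The lattice points of a closed orbit form finitely many orbits under the arithmetic group $\SO(\Lambda)$ \cite[Thm.6.9]{BH62}. After changing the markings and passing to a subsequence, we may assume that $\Phi_i=\Phi$ for all $i$.

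The stabiliser $G$ of $\Phi$ is defined over $\Q$, and it is reductive by Matsushima's criterion. It contains the Hodge circles of all the $X_i$. By Step 1 its complex Lie algebra $\mathfrak g$ is a proper subalgebra of $\mathfrak{so}=\mathfrak{so}(\Lambda_\C)$.

{\em Step 3. Conclusion.}
We claim that $\Lambda_\C$ is a reducible $\mathfrak g$-module. One of the Hodge circles grades $\Lambda_\C=\C\sigma\oplus H^{1,1}\oplus\C\bar\sigma$, and it grades $\mathfrak g\subset\mathfrak{so}$ in degrees $1,0,-1$. The submodule generated by $\sigma$ meets $H^{1,1}$ in $\mathfrak g_{-1}\sigma$, and evaluation at $\sigma$ is an isomorphism $\mathfrak{so}_{-1}\to H^{1,1}$. So irreducibility would give $\mathfrak g_{-1}=\mathfrak{so}_{-1}$, and likewise $\mathfrak g_1=\mathfrak{so}_1$. These two spaces generate $\mathfrak{so}$, which proves the claim.

Hence there is a non-scalar endomorphism $e$ of $\Lambda_\Q$ which commutes with all the Hodge circles. Now $H^2(X_i,\Q)$ is the sum of $\Q H_i$ and its transcendental part, which is an irreducible Hodge structure. Therefore $\Q H_i$ is a full eigenspace of $e$. As $e$ has finitely many eigenspaces, $q(H_i)$ is bounded, a contradiction.
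\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrankone}]
We drop the index $i$ and use the notation of Section \ref{sectionthreshold}. By the Fujiki relations, $\alpha_{2\lambda}^d\leq C$.

Let $Z\subsetneq P$ be a subvariety of codimension $p$ with $k=\dim\pi(Z)>0$. We expand $\alpha_{2\lambda}=\alpha_\lambda+\lambda\eta$. If $k<N$, we get $\alpha_{2\lambda}^{d-p}\cdot Z\geq\eta^k\cdot\pi(Z)$. If $k=N$, the class $\beta$ of Lemma \ref{lemmabeta} is a non-zero integral multiple of $H$, so
$$
\alpha_{2\lambda}^{d-p}\cdot Z\geq\alpha_\lambda^{N-p}\cdot\eta^{N-1}\cdot Z\geq\zeta^{N-p}\cdot\eta^{N-1}\cdot Z\geq c\sqrt{q(H)}.
$$
By Lemma \ref{lemmalarge}, the least degree $\alpha_{2\lambda}^{d-p}\cdot Z$ of such a subvariety tends to infinity.

Suppose that $\gamma_n(\eta)-\gamma_e(\eta)>\theta>0$ along a subsequence. Choose rational numbers $\gamma_e(\eta)<t_0<\dots<t_d<\gamma_n(\eta)\leq\lambda$ with gaps at least $\theta/2d$. Then $\B_{t_0}\neq P$, and $\B_{t_d}$ contains a curve of negative $\alpha_{t_d}$-degree. Such a curve does not lie in a fibre of $\pi$. By Remark \ref{remarkgap} it is contained in a common component $Z$ of some $\B_{t_j}$ and $\B_{t_{j+1}}$.

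Apply Lemma \ref{lemmabezout} to the subsystem of $|m\alpha_{2\lambda}|$ spanned by $|m\alpha_{t_j}|+|m(2\lambda-t_j)\eta|$. By Lemma \ref{lemmamult} we obtain
$$
\Big(\frac{\theta}{6d\lambda}\Big)^p\,\alpha_{2\lambda}^{d-p}\cdot Z\leq\alpha_{2\lambda}^d\leq C,
$$
a contradiction. So $\gamma_n(\eta)-\gamma_e(\eta)\to0$. By \cite[Prop.4.1, Prop.4.7]{AH19} we have
$$\gamma_e(\eta)\leq\sqrt{C_0/q(\eta)}\leq\gamma_n(\eta).$$
This proves the first statement, since $q\gamma_e^2$ and $q\gamma_n^2$ are invariant under scaling.

For the second, put $v=(\eta^N)^{1/N}\leq C$, so that $\varepsilon(\eta)\leq v$. Suppose that along a subsequence there are points $x$ with $\varepsilon(\eta,x)<v-\theta$. Choose rational numbers $v-\theta<t_0<\dots<t_N<v$ with gaps at least $\theta/2N$. Fix a rational $b>0$, independent of $i$, with $b(1+\lambda v)\leq\theta/2N$.

We repeat the proof of Proposition \ref{propseshadri} with these levels $t_j$, with $L=\eta$ and $U=\lambda\eta$. Since $t_{j+1}-b\geq(1+\lambda b)t_j$, derivatives of order $mb$ map $V_m^{j+1}$ to $V^j_{m(1+\lambda b)}$. We get a subvariety $Z\subset X$ of codimension $0<p<N$ with $b^p\eta^{N-p}\cdot Z\leq\eta^N$. This contradicts Lemma \ref{lemmalarge}.
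\end{proof}

\end{document}
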